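\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Four}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}{\otimes}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pj}{{}^{p}\!j_{!}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opmod}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equivariant $\D$-modules on hypermatrices via Grassmannians]{Equivariant $\D$-modules on $2\times 2\times n$ hypermatrices via Grassmannians}
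\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$, L\H{o}rincz and Perlman found the quiver with relations whose representations are the coherent $\GL_2\times\GL_2\times\GL_n$-equivariant $\D$-modules on $\C^2\oo\C^2\oo\C^n$. We give a short geometric proof of their theorem in all three cases $n=3$, $n=4$ and $n\geq 5$. A hypermatrix spans a subspace of $\C^2\oo\C^2$, so the category is glued from categories of perverse sheaves on the Grassmannians of this four-dimensional space. The gluing is governed by one base change formula, in which $n$ appears only as a shift. The proof uses no computer algebra, $b$-functions, character formulas, characteristic cycles or local cohomology calculations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a connected algebraic group acts on a smooth variety with finitely many orbits, then the equivariant coherent $\D$-modules are the representations of some quiver with relations \cite{Vil,LW}. The general theory does not say which one. The answer is known for matrices and the other irreducible spherical representations \cite{LW} (see also \cite{BG}), for binary cubics \cite{LRW}, and for $2\times2\times2$ hypermatrices \cite{Per}, among others.

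The case of $2\times 2\times n$ hypermatrices with $n\geq3$ is the main theorem of L\H{o}rincz and Perlman \cite[Theorems 4.1--4.3]{LP}. Theirs is the only proof that we know of. It draws on the case $n=2$, local cohomology with support in determinantal and Segre varieties, characteristic cycles, Bernstein--Sato polynomials, plethysm, and two Macaulay2 calculations \cite[Lemmas 3.9 and 3.14]{LP}. In this article we deduce the whole theorem from standard properties of perverse sheaves and the geometry of a quadric surface. We use no result of \cite{LP} and none of the quiver descriptions above. The further invariants computed in \cite{LP}, such as local cohomology and witness weights, are not treated here.

Several of our ideas have precedents. Restricting to the loci of rank two and three, the latter through $\PP^3$, and using duality and the Fourier transform to halve the work, are features of \cite{LP}. The resolutions in Section \ref{sec:extend} are classical \cite{Zel}. Direct images of constant sheaves along such resolutions are studied in \cite{PR}, and Dangodara \cite{Dan} uses their stalks to find the quiver for square matrices. The functor $R$ below is a Radon transform in the style of \cite{Bry}. Normal slices and the Fourier transform are used in \cite{BG} and \cite[Section 4]{LW}, and our Lemma \ref{lem:slice} replaces the argument with dense conormal orbits in \cite{LP}. What shortens the proof is that we push forward \emph{arbitrary} perverse sheaves from the Grassmannians. This gives an exact functor, which finds the arrows when applied to simple objects and finds relations when applied to projective ones.

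\medskip

Let us fix notation. Let $A=\langle a_1,a_2\rangle$, $B=\langle b_1,b_2\rangle$ and $W=A\oo B$, with basis $e_{st}=a_s\oo b_t$. For $n\geq 3$ put
\[
V=W\oo\C^n=W^n,\qquad K=\GL(A)\times\GL(B),\qquad G=K\times\GL_n .
\]
The determinant is a nondegenerate quadratic form on $W$, preserved by $K$ up to scalars. It defines the quadric $Q=\PP(A)\times\PP(B)\subset\PP(W)$. Let $\Gr_k$ be the Grassmannian of $k$-dimensional subspaces $U\subset W$. The $K$-orbits on these Grassmannians record the position of $\PP(U)$ relative to $Q$.
\begin{itemize}
\item $\Gr_0=\Omega_0$ and $\Gr_4=\Omega_9$ are points.
\item $\Gr_1$ consists of $\Omega_1=Q$ and its complement $\Omega_2$.
\item $\Gr_2$ consists of the two rulings $\Omega_3=\{a\oo B\}$ and $\Omega_4=\{A\oo b\}$, the set $\Omega_5$ of the other tangent lines, and the set $\Omega_6$ of lines meeting $Q$ in exactly two points.
\item $\Gr_3$ consists of the set $\Omega_7$ of tangent planes and its complement $\Omega_8$.
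\end{itemize}
The \emph{rank} of $(w_1,\dots,w_n)\in V$ is the dimension of the span of the $w_t$. The tuples with span in $\Omega_i$ form a $G$-orbit $O_i$, numbered as in \cite{LP}; for $n=3$ there is no $O_9$. Each $O_i$ gives a simple equivariant $\D$-module $D_i$, and $O_6$ gives a second one, $D_{6'}$.

The theorem can be summarized by the following lists of vertices, which we call \emph{strands}:
\begin{equation}\label{eq:strands}
\begin{array}{lll}
n=3: & (0,1,6',7,8), & (3,6',4),\ (1,2),\ (2,5),\ (5,6),\ (6,7);\\
n=4: & (0,2,6,8,9), & (3,6',4),\ (1,2),\ (5,6),\ (7,8);\\
n\geq5: & (0),\ (9), & (3,6',4),\ (1,2),\ (5,6),\ (7,8).
\end{array}
\end{equation}
Let $\Q_n$ be the quiver with an \emph{edge}, that is, a pair of opposite arrows, between any two consecutive entries of a strand. A path is \emph{straight} if it runs along one strand in one direction. A path of length two is \emph{bent} if it is not straight; in particular all $2$-cycles are bent. The theorem says that the category $\opmod_G(\D_V)$ of equivariant coherent $\D$-modules is given by the quiver $\Q_n$, with the bent paths as relations.

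\subsection*{Outline of the argument}
Section \ref{sec:prelim} collects the general tools. In Section \ref{sec:steps} we describe the categories on the Grassmannians (Proposition \ref{prop:grass}) and give a formula for the arrows that is valid for all $n$ (Proposition \ref{prop:ext}). In Section \ref{sec:cat} we prove the three cases (Theorems \ref{thm:3}, \ref{thm:4} and \ref{thm:5}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Perverse sheaves and functors}\label{sec:perv}
Let a linear algebraic group $H$ act on a variety $X$ with finitely many orbits. We write $\Perv_H(X)$ for the category of equivariant perverse sheaves with complex coefficients. For smooth $X$ we identify it with $\opmod_H(\D_X)$ by the Riemann--Hilbert correspondence \cite[Theorem 11.6.1]{HTT}. Its simple objects are indexed by an orbit together with an irreducible representation of the component group of the stabilizer. Complexes are taken in the equivariant derived category \cite{BL}, functors are derived, and $\Ext^1(M,M')=\Hom(M,M'[1])$. The word \emph{degree} refers to the perverse $t$-structure, and a bar denotes $*$-restriction. We use the following standard facts.

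\begin{itemize}
\item[(P1)] If $f$ is smooth and surjective with connected fibers of dimension $d$, then $f^\dagger:=f^*[d]=f^![-d]$ is exact and fully faithful on perverse sheaves, and it identifies the subobjects of $M$ with those of $f^\dagger M$ \cite[4.2.5, 4.2.6]{BBD}. The same holds equivariantly for connected groups, since the equivariant objects then form a full subcategory closed under subquotients.

\item[(P2)] If $f$ is proper with fibers of dimension $\leq d$ and $M$ is perverse, then $f_*M$ lies in degrees $\leq d$ \cite[4.2.4]{BBD}. If the source of $f$ is smooth, each $\pH^t(f_*\C)$ is semisimple \cite[6.2.5]{BBD}.

\item[(P3)] Let $j$ be an $H$-stable open embedding with complement $\iota:Z\to X$ \cite[1.4]{BBD}. Then $j^*$ is the quotient functor by $\Perv_H(Z)$. Its left adjoint $\pj=\pH^0j_!$ takes the projective cover of a simple $F$ to that of $j_{!*}F$. For perverse $M$ there is an exact sequence
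\begin{equation}\label{eq:four}
0\to \pH^{-1}(\iota^*M)\to \pj j^*M\to M\to \pH^0(\iota^*M)\to 0,
\end{equation}
whose last term is the largest quotient of $M$ supported in $Z$. We have $M=j_{!*}j^*M$ if and only if $M$ has no nonzero subobject or quotient supported in $Z$.

\item[(P4)] For a representation $N$ of $H$, the Fourier transform, with the group action twisted by the determinant, is an equivalence $\opmod_H(\D_N)\cong\opmod_H(\D_{N^*})$. It takes the modules supported at the origin to free $\mathcal{O}$-modules of finite rank. See \cite[Section 4.3]{LW}; the construction does not require $H$ to be connected.
\end{itemize}

Equivariant local systems on an orbit are semisimple, so (P3) has the following consequence.
\begin{itemize}
\item[(P5)] If $M$ is a simple object attached to an open orbit with complement $Z$, then the projective cover of $M$ has radical $\pH^{-1}(M|_Z)$.
\end{itemize}

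Our bases identify $V^*$ with $V$, compatibly with the inverse transpose automorphism of $G$. So (P4) gives an autoequivalence $\Four$ of $\opmod_G(\D_V)$, which exchanges $D_0$ and $\mathcal{O}_V$.

\subsection{Slices}
The next lemma will account for the vanishing of $2$-cycles.

\begin{lemma}\label{lem:slice}
Let a connected group $\Gamma$ act on a smooth variety $X$ with finitely many orbits. Let $x\in X$, let $H\subset\Gamma_x$ be a closed subgroup, and let $N\subset X$ be an $H$-stable subvariety that is isomorphic to a representation of $H$ with origin $x$. Assume that:
\begin{enumerate}
\item $N$ is transverse to $\Gamma x$ at $x$, and the image of $H$ in $\GL(N)$ contains the scalars;
\item for each $y\in N$ we have $\Gamma y\cap N=Hy$, and $H_y$ meets every component of $\Gamma_y$.
\end{enumerate}
Then the projective cover $P$ of a simple object attached to $\Gamma x$ has exactly one composition factor attached to $\Gamma x$.
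\end{lemma}

\begin{proof}
Consider $f:\Gamma\times_HN\to X$. The points of $N$ at which $f$ is smooth form an $H$-stable neighborhood of the origin, so $f$ is smooth by (1). By (2), its fiber over $y\in N$ is $\Gamma_y/H_y$, which is connected. By (P3), the restriction of $P$ to the open image of $f$ has a simple top. Now apply (P1) and the equivalence $\Perv_\Gamma(\Gamma\times_HN)\cong\Perv_H(N)$. We obtain an object on $N$ with a simple top, and the composition factors of $P$ attached to $\Gamma x$ become factors supported at the origin.

After a Fourier transform these factors, which include the top, have full support in $N^*$. Since $N$ has finitely many $H$-orbits, so does $N^*$ \cite{Pya}, and hence $N^*$ has a dense orbit. An object with a simple top is a quotient of the projective cover of that top. By (P5), our object therefore has only one factor with full support.
\end{proof}

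\subsection{Recognizing the relations}\label{sec:rel}
The category $\Perv_G(V)$ is the category of finite-dimensional modules over a basic finite-dimensional algebra $\Lambda$ \cite[Theorem 3.4]{LW}. Let $J$ be its radical. Present $\Lambda$ as a quotient of the path algebra of its quiver, which has $\dim\Ext^1(D_i,D_l)$ arrows from $i$ to $l$. If $e_i$ is the idempotent at $i$, then $e_i\Lambda e_l$ is spanned by the paths from $i$ to $l$, and its dimension is the multiplicity of $D_l$ in the projective cover of $D_i$.

We call a pair of vertices $(i,l)$ \emph{separated} if $e_iJe_l\subset J^3$; we allow $i=l$. This condition is preserved by autoequivalences.

\begin{lemma}\label{lem:sep}
Let $Z\subset V$ be a closed $G$-stable subset that contains the supports of $D_i$, of $D_l$, and of $D_m$ for every path $i\to m\to l$. If $D_l$ does not occur in the radical of the projective cover of $D_i$ in $\Perv_G(Z)$, then $(i,l)$ is separated.
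\end{lemma}

\begin{proof}
The algebra of $\Perv_G(Z)$ is $\Lambda/\Lambda e\Lambda$, where $e$ is the sum of the idempotents at the vertices not supported in $Z$. By assumption $e_iJe_l\subset e_i\Lambda e\Lambda e_l$. Every path from $i$ to $l$ through such a vertex has length at least three.
\end{proof}

\begin{lemma}\label{lem:recog}
Suppose that the quiver of $\Lambda$ is $\Q_n$, that the ends of every bent path are separated, and that $e_i\Lambda e_l\neq0$ whenever $i,l$ are the two ends of a strand, in either order. Then $\Lambda$ is the path algebra of $\Q_n$ modulo the bent paths.
\end{lemma}

\begin{proof}
Each edge lies on only one strand. So a path of length $t$ that is not straight contains a bent path, and thus lies in $J^{t+1}$. As $J$ is nilpotent, it follows that $J^t$ is spanned by the straight paths of length $\geq t$.

By inspection of \eqref{eq:strands}, a straight path is a shortest path between its ends, and no other straight path has the same source and target. Hence $e_iJ^3e_l=0$ if $i,l$ are the ends of a bent path, so bent paths vanish. The last hypothesis then says that the paths along entire strands are nonzero. Therefore all straight paths are nonzero, and they form a basis of $\Lambda$.
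\end{proof}

\section{First steps: Grassmannians and rank strata}\label{sec:steps}

\subsection{The simple objects}
For $0\leq k\leq\min(n,4)$, let $V_k\subset V$ be the locus of rank $k$, and let $Z_k$ be the locus of rank $\leq k$. Taking the span gives a smooth map $\rho:V_k\to\Gr_k$ with fibers of dimension $nk$.

\begin{lemma}\label{lem:simples}
The functor $\rho^\dagger:\Perv_K(\Gr_k)\to\Perv_G(V_k)$ is an equivalence. The stabilizers of points of $\Omega_i$ and of $O_i$ are connected for $i\neq6$, and have two components for $i=6$.
\end{lemma}

\begin{proof}
The tuples $(w_1,\dots,w_k,0,\dots,0)$ of rank $k$ form a principal $\GL_k$-bundle over $\Gr_k$. The variety $V_k$ is induced from this bundle along a parabolic subgroup of $\GL_n$, which acts on it through $\GL_k$ with connected kernel. Induction, passing to a free quotient, and dividing by a connected normal subgroup that acts trivially all preserve the category of equivariant perverse sheaves. This gives the equivalence.

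If $v$ has span $U$, then $G_v\to K_U$ is onto with connected kernel. Also, $K$ acts on $\Gr_k$ through $\PGL_2\times\PGL_2$ with connected kernel, so we may compute in the latter group. The stabilizer is a product of Borel subgroups for $\Omega_1$, a copy of $\PGL_2$ for $\Omega_2$, and a Borel subgroup times $\PGL_2$ for $\Omega_3$ and $\Omega_4$. A point of $\Omega_5$ is a point of $Q$ with a tangent direction other than the two rulings. Its stabilizer is the connected group of pairs $(z\mapsto sz+t,\ z\mapsto sz+t')$. A point of $\Omega_6$ is an unordered pair of points of $Q$ that differ in both coordinates. Its stabilizer is $(\C^*)^2\rtimes\mathbb{Z}/2$, where the second component swaps the two points. Finally, $U\mapsto U^\perp$ identifies $\Gr_3$ with $\Gr_1$.
\end{proof}

Thus the simple objects on the Grassmannians are the intersection complexes $F_i$ of the orbits $\Omega_i$, together with the intersection complex $F_{6'}$ of the sign local system on $\Omega_6$. The simple objects on $V$ are the intermediate extensions $D_i$ of the $\rho^\dagger F_i$. All of them are Verdier self-dual. Consequently the number of arrows from $i$ to $l$, the multiplicity of the simple $l$ in the projective cover of the simple $i$, and separatedness are all symmetric in $i$ and $l$.

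We say that the vertex $i$ has \emph{rank} $k$ if $F_i$ lives on $\Gr_k$. We call $i$ and $F_i$ \emph{constant} if $F_i=\one_k:=\C_{\Gr_k}[\dim\Gr_k]$. The constant vertices are $0,2,6,8,9$. We write $P_i$ for the projective cover of $F_i$ in $\Perv_K(\Gr_k)$.

\subsection{The categories on the Grassmannians}
For $y\in\End(B)$ put
\[
U_y=\{a_1\oo b+a_2\oo yb\ :\ b\in B\}.
\]
This identifies $\End(B)$ with an open subset of $\Gr_2$, and the isotropic lines in $U_y$ correspond to the eigenlines of $y$. In this chart $\Omega_3$ is the line of scalars. The divisor $\ol{\Omega}_5$ is the product of this line with the nilpotent cone $\C^2/\{\pm1\}$ of $\mathfrak{sl}(B)$. The picture along $\Omega_4$ is the same. Hence $\ol{\Omega}_5$ is a rational homology manifold, and $F_5=\C_{\ol{\Omega}_5}[3]$.

Next, let $E=\{(\ell,U)\in Q\times\Gr_2:\ell\subset U\}$, which is a $\PP^2$-bundle over $Q$. The projection $\mu:E\to\Gr_2$ is, in the chart above, the Grothendieck--Springer map of $\mathfrak{gl}_2$. Its fibers are two points over $\Omega_6$, one point over $\Omega_5$, and $\PP^1$ over the curves $\Omega_3$ and $\Omega_4$. So $\mu$ is small, and
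\begin{equation}\label{eq:springer}
\mu_*\C_E[4]=F_6\oplus F_{6'}.
\end{equation}
Comparing stalks, we find that $F_{6'}$ vanishes on $\Omega_5$ and restricts to $\C[2]$ on $\Omega_3\cup\Omega_4$. In particular, every nonconstant $F_i$ has a zero stalk somewhere.

\begin{prop}\label{prop:grass}
The quivers of the categories $\Perv_K(\Gr_k)$ are as follows, with the $2$-cycles as the only relations:
\[
\begin{array}{c|c|c|c|c}
k=0&k=1&k=2&k=3&k=4\\ \hline
(0)&(1)\rightleftarrows(2)&(5)\rightleftarrows(6)\qquad(3)\rightleftarrows(6')\rightleftarrows(4)&(7)\rightleftarrows(8)&(9)
\end{array}
\]
In particular, $F_i$ occurs exactly once in $P_i$.
\end{prop}

\begin{proof}
Since $\Gr_3\cong\Gr_1$, it is enough to treat $k=1,2$. The orbits $\Omega_1,\Omega_3,\Omega_4$ are closed. The restrictions of $F_2$, $F_6$, $F_{6'}$, $F_5$ to the boundaries of their orbits are, respectively,
\[
F_1[1],\qquad F_5[1],\qquad (F_3\oplus F_4)[1],\qquad (F_3\oplus F_4)[2].
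\]
Applying (P5) on the support of $F_i$, we read off $\Ext^1(F_i,F_l)$ whenever that support contains the support of $F_l$. By symmetry, and since $F_3$ and $F_4$ have disjoint supports, we get exactly the stated arrows.

By (P5), $F_i$ occurs once in $P_i$ for $i=2,6,6'$. For $i=1,3,5$ we apply Lemma \ref{lem:slice} with $\Gamma=K$ and the following data, where $d_s=\operatorname{diag}(1,s)$ for $s\in\C^*$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
i&N&H&\text{action on }N\\ \hline
1&\{\langle e_{11}+te_{22}\rangle: t\in\C\}&\{(d_s,1)\}&t\mapsto st\\
3&\{U_y: y\in\mathfrak{sl}(B)\}&\{(d_s,g):g\in\GL(B)\}&y\mapsto sgyg^{-1}\\
5&\{U_y: y=\left(\begin{smallmatrix}0&1\\ t&0\end{smallmatrix}\right),\ t\in\C\}&\{(d_s,d_s)\}&t\mapsto s^2t
\end{array}
\]
In each case $N$ is transverse to $\Omega_i$, and its two or three $H$-orbits lie in different $K$-orbits. The only disconnected $K$-stabilizers occur at the points $U_y\in\Omega_6$. There, an element of $H$ with $s=-1$ that fixes $U_y$ conjugates $y$ to $-y$, so it swaps the two eigenlines, as required. The case $i=4$ is symmetric to $i=3$. Hence all $2$-cycles vanish.

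It remains to see that the paths between $3$ and $4$ are nonzero, that is, that $F_4$ occurs in $P_3$. Let $j$ be the inclusion of $\Gr_2\setminus\Omega_4$. By (P3), $P_3=\pj j^*P_3$ and $P_{6'}=\pj j^*P_{6'}$. Each of $P_3$ and $P_{6'}$ contains $F_{6'}$ once, and its other factors are among $F_3,F_4$. So they agree outside $\Omega_3\cup\Omega_4$. As $\pj$ is a local operation, they agree outside $\Omega_3$. Since $F_4$ occurs in $P_{6'}$, it occurs in $P_3$.
\end{proof}

\subsection{Extending from a rank stratum}\label{sec:extend}
Consider
\[
Y_k=\{(U,v)\in\Gr_k\times V: v\in U^n\},\qquad \sigma:Y_k\to\Gr_k,\qquad \pi:Y_k\to Z_k .
\]
Here $\sigma$ is a vector bundle of rank $nk$, while $\pi$ is proper and is an isomorphism over $V_k$. For $F\in\Perv_K(\Gr_k)$ we define
\[
\Phi F=\pi_*\sigma^\dagger F .
\]
This complex extends $\rho^\dagger F$ from $V_k$ to $Z_k$, and $\Phi$ commutes with Verdier duality.

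For $r<k$, let $\Fl_{r,k}$ be the variety of flags $U'\subset U$ in $W$ of dimensions $r$ and $k$, with projections $p$ to $\Gr_k$ and $q$ to $\Gr_r$. Put $s=k-r$. The fibers of $p$ and $q$ are Grassmannians of dimensions $rs$ and $s(4-k)$. Since $\pi^{-1}(V_r)=V_r\times_{\Gr_r}\Fl_{r,k}$, base change gives
\begin{equation}\label{eq:key}
\Phi F|_{V_r}=\rho^*q_*p^*F[nk]=\rho^\dagger\Big(q_*p^\dagger F[s(4-k)]\Big)\big[s(n-4+s)\big].
\end{equation}
By (P2), the complex in the large parentheses lies in degrees $\leq0$. For $s=1$ we denote it by $RF$. For $s\geq2$ we have $s(n-4+s)\geq2$. Therefore
\begin{equation}\label{eq:restr}
\Phi F|_{V_{k-1}}=\rho^\dagger RF[n-3],\qquad \Phi F|_{Z_{k-2}}\text{ lies in degrees }\leq-2 .
\end{equation}
For $F'\in\Perv_K(\Gr_{k-1})$, the adjunction between $q_*=q_!$ and $q^!$ reads
\begin{equation}\label{eq:adj}
\Hom(RF,F'[t])=\Hom(p^\dagger F,q^\dagger F'[t]).
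\end{equation}

\begin{lemma}\label{lem:radon}
Let $k\geq1$. We have $\pH^0(R\one_k)=\one_{k-1}$ and $\pH^{-1}(R\one_k)=0$. If $\one_k$ is not a quotient of $F$, then $\pH^0(RF)=0$.
\end{lemma}

\begin{proof}
The first claim holds because $q$ is a $\PP^{4-k}$-bundle. Suppose that $\pH^0(RF)$ has a simple quotient $F'$. By \eqref{eq:adj} and (P1), $q^\dagger F'$ is a simple quotient of $p^\dagger F$, so $q^\dagger F'\cong p^\dagger F_i$ for a simple quotient $F_i$ of $F$. The set of flags at which this nonzero complex has zero stalk is a union of fibers of $p$, and also a union of fibers of $q$. Any two flags are linked by a sequence of such fibers, so this set is empty. Thus $F_i$ has no zero stalk, and $F_i=\one_k$.
\end{proof}

\begin{lemma}\label{lem:phi}
The functor $\Phi:\Perv_K(\Gr_k)\to\Perv_G(Z_k)$ is well defined and exact. We have $\Phi F_i=D_i$, except that for $n=3$
\[
\Phi F_2=D_2\oplus D_0,\qquad \Phi F_6=D_6\oplus D_2,\qquad \Phi F_8=D_8\oplus D_6 .
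\]
\end{lemma}

\begin{proof}
By \eqref{eq:restr}, $\Phi F$ lies in degrees $\leq 0$ for every perverse $F$. By duality it is perverse, so $\Phi$ is exact. Outside the exceptional cases, \eqref{eq:restr} and Lemma \ref{lem:radon} show that $\Phi F_i|_{Z_{k-1}}$ lies in degrees $\leq-1$. As $\Phi F_i$ is self-dual, it equals $D_i$ by (P3). In the exceptional cases $\Phi\one_k$ is semisimple by (P2). By \eqref{eq:restr}, it has no summand supported in $Z_{k-2}$, and its summands of rank $k-1$ are given by $\pH^0(R\one_k)=\one_{k-1}$.
\end{proof}

\begin{prop}\label{prop:ext}
Let $i$ and $l$ be vertices of ranks $k\geq r$. Then
\[
\Ext^1(D_i,D_l)\cong
\begin{cases}
\Ext^1(F_i,F_l)&\text{if }r=k,\\
\Hom\big(\pH^{n-4}(RF_i),F_l\big)&\text{if }r=k-1,\\
0&\text{if }r\leq k-2.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $r=k$. By (P3), an extension of $D_i$ by $D_l$ is the intermediate extension of its restriction to $V_k$, so restriction is injective on $\Ext^1$. Conversely, given an extension of $F_i$ by $F_l$, apply $\Phi$, pull back along $D_i\to\Phi F_i$, and push out along $\Phi F_l\to D_l$. The result restricts to the given extension.

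Let $r<k$. Since $D_i|_{Z_{k-1}}$ lies in degrees $\leq-1$, we have
\[
\Ext^1(D_i,D_l)=\Hom(D_i|_{Z_{k-1}},D_l[1])=\Hom(M,D_l),\qquad M=\pH^{-1}(D_i|_{Z_{k-1}}).
\]
If $r\leq k-2$, this group also equals $\Hom(D_i|_{Z_{k-2}},D_l[1])$, which is zero by \eqref{eq:restr} and Lemma \ref{lem:phi}. Hence $M$ has no nonzero quotient supported in $Z_{k-2}$. If $r=k-1$, then $D_l$ has no nonzero subobject supported there, so $\Hom(M,D_l)$ can be computed on $V_{k-1}$. The extra summands in Lemma \ref{lem:phi} contribute only in degree zero, so \eqref{eq:restr} gives $M|_{V_{k-1}}=\rho^\dagger\,\pH^{n-4}(RF_i)$.
\end{proof}

\subsection{Preparations for $n=3$ and $n=4$}
Let $j:V_k\to Z_k$ be the inclusion. For a vertex $i$ of rank $k$, the projective cover of $D_i$ in $\Perv_G(Z_k)$ is
\[
\widetilde P_i=\pj\,\rho^\dagger P_i=\pj j^*\Phi P_i .
\]

\begin{lemma}\label{lem:cycles}
Let $n=3$ or $n=4$.
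\begin{enumerate}
\item If $i$ has no neighbor of larger rank, then $(i,i)$ is separated.
\item The pairs $(6,6)$, $(6',6')$, $(6,6')$ and $(8,8)$ are separated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:grass}, $D_i$ occurs once in $\widetilde P_i$. Apply Lemma \ref{lem:sep} with $Z=Z_k$.

(2) It suffices to verify the hypotheses of Lemma \ref{lem:slice} at a point $x=(w_1,\dots,w_k,0,\dots,0)$ of $O_6$ or $O_8$, where $k=2$ or $3$. The span $U$ of $x$ is nondegenerate, so $W=U\oplus U^\perp$. Put
\[
N=\{(w_1,\dots,w_k)\}\times(U^\perp)^{n-k},\qquad H=K_U\times\GL_{n-k}.
\]
Here $H$ is embedded in $G_x$ by pairing an element of $K_U$ with the element of $\GL_k$ that undoes its action on $(w_1,\dots,w_k)$. Thus $H$ meets every component of $G_x$. The orbit $Gx$ is open in $V_k$, so its tangent space at $x$ is $W^k\times U^{n-k}$. This gives hypothesis (1).

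The $H$-orbits in $N$ correspond to the $K_U$-orbits of subspaces $T\subset U^\perp$ of dimension $\leq n-k$, where $T$ is the span of the last $n-k$ entries. For $k=2$ we may take $U=\langle e_{11},e_{22}\rangle$ and $U^\perp=\langle e_{12},e_{21}\rangle$. The orbits are then: zero, the two isotropic lines, all other lines, and $U^\perp$. They lie in $O_6,O_7,O_8,O_9$, respectively. For $k=3$ the orbits are zero and $U^\perp$, lying in $O_8$ and $O_9$. (The last orbit in each list is absent if $n=3$.) All points of $N$ other than $x$ have connected stabilizers in $G$, so hypothesis (2) holds.
\end{proof}

\begin{lemma}\label{lem:long}
Let $n=3$ or $n=4$, and let $O_m$ be the open orbit. Then $e_3\Lambda e_4\neq0$ and $e_m\Lambda e_0\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:grass}, $D_4$ occurs in $\widetilde P_3$, which gives the first claim.

The complement of $O_m$ is the hypersurface defined by the Gram determinant of $w_1,\dots,w_n$. So if $u:O_m\to V$ is the inclusion, then $u_*\C[4n]$ is perverse. It is dual to the projective cover of $D_m$, and has the same composition factors. Since $O_m$ is stable under scaling, $\Hom(u_*\C[4n],D_0)$ is dual to $H^{4n}(O_m,\C)$. The stabilizer of a point of $O_m$ with span $U$ is isomorphic to $K_U$, which is connected and reductive by the proof of Lemma \ref{lem:simples}. Passing to maximal compact subgroups, we see that $O_m$ is homotopy equivalent to a closed orientable manifold of real dimension $4n$. Hence $H^{4n}(O_m,\C)\neq0$.
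\end{proof}

\section{The categories of equivariant $\D$-modules}\label{sec:cat}

In the diagrams below, a two-headed arrow stands for an edge. By Propositions \ref{prop:grass} and \ref{prop:ext}, the edges between vertices of equal rank are, for every $n$,
\[
1\leftrightarrow2,\qquad 5\leftrightarrow6,\qquad 3\leftrightarrow6'\leftrightarrow4,\qquad 7\leftrightarrow8 .
\]
All other edges join consecutive ranks, and are given by $\pH^{n-4}(RF_i)$.

\subsection{The case $n=3$}

\begin{theorem}\label{thm:3}
For $n=3$, the category $\opmod_G(\D_V)$ is equivalent to the category of finite-dimensional representations of the quiver
\[
\xymatrix@R-0.8pc{
&(3)\ar@{<->}[dr]&&(4)\ar@{<->}[dl]&\\
(0)\ar@{<->}[r]&(1)\ar@{<->}[r]\ar@{<->}[d]&(6')\ar@{<->}[r]&(7)\ar@{<->}[r]\ar@{<->}[d]&(8)\\
&(2)\ar@{<->}[r]&(5)\ar@{<->}[r]&(6)&
}
\]
whose relations are all paths of length two other than those running straight along $(0,1,6',7,8)$ or $(3,6',4)$. The Fourier transform $\Four$ exchanges $0,1,2$ with $8,7,6$, respectively, and fixes the other vertices.
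\end{theorem}

\begin{proof}
\emph{Arrows.} Let $i$ have rank $k$ and let $l$ have rank $k-1$. If $i$ is constant, then Proposition \ref{prop:ext} and Lemma \ref{lem:radon} show that there is no edge between them. Otherwise $\pH^0(RF_i)=0$, and \eqref{eq:adj} gives
\begin{equation}\label{eq:flag}
\Ext^1(D_i,D_l)=\Hom(RF_i,F_l[1])=\Ext^1(p^\dagger F_i,q^\dagger F_l).
\end{equation}
If $l$ is constant, then $q^\dagger F_l=p^\dagger\one_k$. As $p$ is a projective bundle, $p_*p^*\one_k=\bigoplus_{t=0}^{k-1}\one_k[-2t]$, so \eqref{eq:flag} equals $\Ext^1(F_i,\one_k)$. This gives the edges $1\leftrightarrow0$, $5\leftrightarrow2$ and $7\leftrightarrow6$.

If neither vertex is constant, then $i=7$ or $l=1$. Taking orthogonal complements identifies $\Fl_{2,3}$ with $\Fl_{1,2}$ and interchanges the roles of $p$ and $q$. It exchanges $F_7$ with $F_1$, and it fixes each simple object on $\Gr_2$. It turns $p^\dagger F_7$ into $\C_E[4]$, so \eqref{eq:springer} yields
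\begin{equation}\label{eq:R7}
RF_7=(F_6\oplus F_{6'})[1].
\end{equation}
Thus the only further edge at $7$ is $7\leftrightarrow6'$. The same identification, together with duality and \eqref{eq:flag}, gives $\Ext^1(D_i,D_1)\cong\Ext^1(D_7,D_i)$ for $i=3,4,5,6'$. So the only remaining edge is $6'\leftrightarrow1$, and the quiver is $\Q_3$.

\smallskip
\emph{Fourier transform.} The functor $\Four$ induces an automorphism of $\Q_3$ that exchanges $0$ and $8$. It must therefore exchange $1$ with $7$ and $2$ with $6$, and fix $5$ and $6'$. The module $D_3$ is equivariant for $\GL(A)\times\GL(B\oo\C^n)$, and hence so is $\Four D_3$. The support of $D_4$ is not stable under this group, so $\Four$ fixes $3$ and $4$.

\smallskip
\emph{Relations.} By Lemmas \ref{lem:recog} and \ref{lem:long}, we need only show that the ends of each bent path are separated. Up to order and the action of $\Four$, these pairs are
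\begin{itemize}
\item[(a)] $(i,i)$ for $i=3,4,5,6,6',7,8$, and $(6,6')$;
\item[(b)] $(7,3)$, $(7,4)$ and $(7,5)$;
\item[(c)] $(2,0)$ and $(6,2)$.
\end{itemize}
The pairs in (a) are covered by Lemma \ref{lem:cycles}.

For (b), take $Z=V\setminus O_8$, in which $O_7$ is open. By (P5), the projective cover of $D_7$ in $\Perv_G(Z)$ has radical $\pH^{-1}(D_7|_{Z_2})$. By \eqref{eq:restr} and \eqref{eq:R7}, the only factors of rank two in this radical are $D_6$ and $D_{6'}$. So Lemma \ref{lem:sep} applies.

Let $(i,l)$ be a pair in (c), so that $F_i=\one_k$ and $F_l=\one_{k-1}$ with $k=1$ or $2$. The only common neighbor of $i$ and $l$ has rank $k$. By Lemma \ref{lem:sep}, it is enough to show that $D_l$ does not occur in $\widetilde P_i$. The object $P_i$ is the extension by zero of the shifted constant sheaf on $\Omega_i$, and its radical is $F_1$ or $F_5$. By Lemma \ref{lem:phi}, $D_l$ occurs just once in $\Phi P_i$, and it is a quotient of $\Phi P_i$. In the sequence \eqref{eq:four} for $M=\Phi P_i$, it therefore does not occur in the image of $\widetilde P_i\to\Phi P_i$.

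The kernel of this map restricts to $\rho^\dagger\,\pH^{-1}(RP_i)$ on $V_{k-1}$. Put $d=4-k$. For $U'$ in the open orbit of $\Gr_{k-1}$, the fiber $q^{-1}(U')=\PP(U'^\perp)\cong\PP^d$ meets $p^{-1}(\Omega_i)$ in the complement of a smooth quadric $Q'$. On that orbit, $\pH^{-1}(RP_i)$ is thus a shifted local system with fiber
\[
H^{2d-1}_c(\PP^d\setminus Q')=\operatorname{coker}\big(H^{2d-2}(\PP^d)\to H^{2d-2}(Q')\big).
\]
As $d\geq2$, the quadric $Q'$ is irreducible and this cokernel is zero. So $D_l$ does not occur in the kernel either.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{LP} the Fourier transform is described as the reflection of the diagram in its vertical axis, whereas in \cite[Proposition 3.2]{LP} it fixes $3$ and $4$. The difference lies in the choice of the identification $V^*\cong V$. Composing ours with the transposition of $A$ and $B$ exchanges $3$ and $4$ and no other vertices, and so gives precisely the reflection.
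\end{remark}

\subsection{The case $n=4$}

\begin{theorem}\label{thm:4}
For $n=4$, the category $\opmod_G(\D_V)$ is equivalent to the category of finite-dimensional representations of the quiver
\[
\xymatrix@R-0.8pc{
&(3)\ar@{<->}[r]&(6')\ar@{<->}[r]&(4)&\\
(0)\ar@{<->}[r]&(2)\ar@{<->}[r]\ar@{<->}[d]&(6)\ar@{<->}[r]\ar@{<->}[d]&(8)\ar@{<->}[r]\ar@{<->}[d]&(9)\\
&(1)&(5)&(7)&
}
\]
whose relations are the $2$-cycles and the paths of length two with an end at $1$, $5$ or $7$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ext} and Lemma \ref{lem:radon}, the edges between different ranks are exactly those that join consecutive constant vertices. So the quiver is $\Q_4$, and the stated relations are its bent paths. Since $\Four$ exchanges $0$ and $9$, it exchanges $2$ with $8$ and $1$ with $7$, and it fixes $5$ and $6$.

By Lemmas \ref{lem:recog} and \ref{lem:long}, we again need only separate the ends of the bent paths. Up to order and the action of $\Four$, these are the pairs $(i,i)$ with $i\neq0,2$, which are covered by Lemma \ref{lem:cycles}, and the pairs $(1,0)$, $(5,2)$, $(7,6)$. Let $i\in\{1,5,7\}$ have rank $k$. Since $\one_k$ is not a quotient of $P_i$, Lemma \ref{lem:radon} and \eqref{eq:restr} show that $\Phi P_i|_{Z_{k-1}}$ lies in degrees $\leq-2$. Hence $\widetilde P_i=\Phi P_i$ by \eqref{eq:four}. By Lemma \ref{lem:phi}, all of its composition factors have rank $k$. Lemma \ref{lem:sep} with $Z=Z_k$ now applies to the three remaining pairs.
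\end{proof}

\subsection{The case $n\geq5$}

\begin{theorem}\label{thm:5}
For $n\geq5$, there is an equivalence
\[
\opmod_G(\D_V)\cong\prod_{k=0}^4\Perv_K(\Gr_k).
\]
Thus $\opmod_G(\D_V)$ is equivalent to the category of finite-dimensional representations of the quiver
\[
(0)\qquad(1)\leftrightarrow(2)\qquad(5)\leftrightarrow(6)\qquad(3)\leftrightarrow(6')\leftrightarrow(4)\qquad(7)\leftrightarrow(8)\qquad(9)
\]
whose relations are the $2$-cycles.
\end{theorem}

\begin{proof}
Since $RF_i$ lies in degrees $\leq0$, Proposition \ref{prop:ext} shows that there are no extensions between simple objects of different ranks. The category is therefore a product indexed by the rank. Its $k$-th factor is $\Perv_G(Z_k)/\Perv_G(Z_{k-1})\cong\Perv_G(V_k)$, which is described by Lemma \ref{lem:simples} and Proposition \ref{prop:grass}.
\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

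\bibitem[BL94]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer, 1994.

\bibitem[BG99]{BG} T.~Braden and M.~Grinberg, \emph{Perverse sheaves on rank stratifications}, Duke Math. J. \textbf{96} (1999).

\bibitem[Bry86]{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986).

\bibitem[Dan26]{Dan} A.~Dangodara, \emph{The quiver associated to certain category of perverse sheaves on $\mathrm{M}_n(\C)$}, arXiv:2612.12135.

\bibitem[HTT08]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem[LP23]{LP} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

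\bibitem[LRW19]{LRW} A.~C.~L\H{o}rincz, C.~Raicu and J.~Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, Comm. Algebra \textbf{47} (2019).

\bibitem[LW19]{LW} A.~C.~L\H{o}rincz and U.~Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. \textbf{351} (2019).

\bibitem[Per20]{Per} M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times2$ hypermatrices}, J. Algebra \textbf{544} (2020); for a correction see \cite[Remark 3.7]{LP}.

\bibitem[PR20]{PR} M.~Perlman and C.~Raicu, \emph{Hodge ideals for the determinant hypersurface}, arXiv:2003.09874.

\bibitem[Pya75]{Pya} V.~S.~Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. \textbf{9} (1975).

\bibitem[Vil94]{Vil} K.~Vilonen, \emph{Perverse sheaves and finite-dimensional algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994).

\bibitem[Zel81]{Zel} A.~V.~Zelevinsky, \emph{The $p$-adic analogue of the Kazhdan--Lusztig conjecture}, Funct. Anal. Appl. \textbf{15} (1981).

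\end{thebibliography}

\end{document}
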